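\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\dist}{d_{\varrho}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Neural-Field Limit and Large Deviations\\
for Neurons on Disordered Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the results of Avitabile and MacLaurin on noisy rate
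neurons coupled through a sparse disordered graph: the empirical measure
converges almost surely, its limit is governed by neural field equations for a
mean and a covariance, and a Large Deviation Principle holds. We substitute the
trajectories of the network into the mean-field equation, and observe that the
residual is the very quantity which the connectivity hypothesis assumes to be
small. One Picard contraction then reduces all three results to statements about
independent variables. The argument needs no averaged network, no change of
measure, and no Gronwall comparison of particle systems. It also dispenses with
the bounds on weights and degrees, and with the nondegeneracy of the noise.
\end{abstract}

\section{Introduction}

Neural field equations describe the cortex with a few variables at each point,
and a basic problem in mathematical neuroscience is to justify them starting from
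finitely many neurons. For noisy rate neurons with linear local dynamics the
limit is Gaussian, and Touboul \cite{Touboul} showed that its mean and variance
obey closed equations of Wilson--Cowan type. Avitabile and MacLaurin \cite{AM}
established such a limit on sparse disordered graphs, for the network
\begin{equation}\label{eq:model}
 du^j_t=\Bigl(-Lu^j_t+\frac{1}{n\varphi_n}\sum_{k=1}^nK^{jk}f(u^k_t)
 +I(t,x^j)\Bigr)dt+G(t,x^j)\,dW^j_t,\qquad u^j_0=z^j,
\end{equation}
in which neuron $j\in\{1,\dots,n\}$ has position $x^j$ and state $u^j_t\in\R^q$.
They proved almost sure convergence and a Large Deviation Principle (LDP) for the
empirical measure $\hat\mu^n_T$ of the trajectories, with initial conditions that
may depend on the graph.

The usual proofs of such results compare the network with a second particle
system. In \cite{AM} this is a network with averaged connections. Its LDP is
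obtained from a Sanov theorem for non-identically distributed inputs, by means of
Tanaka's solution map \cite{Tanaka}, which is constructed as a fixed point in a
space of measures. Girsanov's theorem and a martingale estimate carry the LDP over
to \eqref{eq:model}, and convergence is deduced last. Earlier, Oliveira and Reis
\cite{OR} and Coppini, Dietert and Giacomin \cite{CDG} had compared diffusions on
random graphs with their dense counterparts, and \cite{OR} identified the
$\ell^\infty\to\ell^1$ norm as the right measure of disorder. The shortest route
that we can assemble from the literature combines the coupling of \cite{OR} with
the pathwise theory of Coghi, Deuschel, Friz and Maurelli \cite{CDFM}. It still
requires the averaged network, two stability estimates (one between the networks
and one for Tanaka's map), and the non-identically distributed Sanov theorem. Among
more recent works, Chaintron and Diez \cite{CD} build the graph into Tanaka's
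fixed point but leave out sparse Erd\H{o}s--R\'enyi graphs, while Avitabile and
MacLaurin \cite{AM2} treat dynamic edges by coupling with a frozen system.

Here we do not solve a second system. Given a law $\mu$ of trajectories, subtract
from each trajectory the integral of the mean-field drift generated by $\mu$, and
call the resulting law $\Psi(\mu)$. This explicit map is the inverse of Tanaka's,
and it is used in \cite{CDFM} to express the rate function of all-to-all systems.
Our observation is that it can be applied directly to the disordered network. If
$\nu^n$ is the empirical measure of the independent inputs, and $r_n$ is the
$\ell^\infty\to\ell^1$ distance between the connections and their average, then
\eqref{eq:model} gives at once
\[
 \dist\bigl(\Psi(\hat\mu^n_T),\nu^n\bigr)\le T\|f\|_\infty\,r_n
\]
in the transport distance $\dist$. The true and the averaged synaptic inputs are
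evaluated along the same trajectories, so there is no error to propagate in time.
The rest of the proof makes no reference to the graph, and has three parts.
\begin{enumerate}
\item The map $\Psi$ is a homeomorphism. This is a Picard contraction for
functions of $(t,x)$, which also constructs the limit. It is the only stability
estimate in the paper.
\item Almost sure convergence and the neural field equations follow from the
fourth-moment law of large numbers, without any large deviations theory.
\item The LDP follows from Sanov's theorem for i.i.d.\ variables, once the
deterministic initial data are optimally matched with a random sample. Trashorras
\cite{Trashorras} used such a matching for symmetrised empirical measures. In the
weak topology the LDP for $\nu^n$ goes back to Dawson and G\"artner \cite{DG},
but we do not rely on it.
\end{enumerate}

Section~\ref{sec:notation} fixes notation and lists the general results that we
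quote. Section~\ref{sec:model} contains the hypotheses and the statements,
Section~\ref{sec:proofs} the proofs, and Section~\ref{sec:conclusion} some closing
comments.

\section{Notation}\label{sec:notation}

We write $|\cdot|$ for the maximum norm on $\R^q$ and for the induced matrix norm,
and $\|\cdot\|_\infty$ for the supremum of $|\cdot|$ over the domain of a
function. For a path $u$ we set $\|u\|_t=\sup_{s\le t}|u_s|$. The image of a
measure $\mu$ under a map $\theta$ is $\theta_\#\mu$, and
$\calR(\cdot\|\cdot)$ is the relative entropy.

Fix $T>0$ and a compact set $D\subset\R^d$, and let
$S_T=D\times C([0,T],\R^q)$, with an arbitrary base point $s_0$. We treat two
metrics on $S_T$ simultaneously:
\[
 \varrho\bigl((x,u),(y,v)\bigr)=
 \begin{cases}
 \|x-y\|+\|u-v\|_T &\text{(Wasserstein case)},\\
 \min\{1,\ \|x-y\|+\|u-v\|_T\} &\text{(weak case)}.
 \end{cases}
\]
Let $Y_T$ be the set of probability measures on $S_T$ that integrate
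$\varrho(s_0,\cdot)$, and let $\dist(\mu,\nu)$ be the infimum of
$\int\varrho\,d\gamma$ over the couplings $\gamma$ of $\mu$ and $\nu$. In the
first case $(Y_T,\dist)$ is the Wasserstein space of \cite{AM}. In the second it
is the space of all probability measures with the weak topology. We identify
$\R^q$ with the constant paths and set $\pi(x,u)=(x,u_0)$, so that $\pi_\#$ is a
$1$-Lipschitz map of $Y_T$ into itself.

Random elements $\mu^n$ of $Y_T$ satisfy the LDP with good rate function
$\calJ\colon Y_T\to[0,\infty]$ if $\calJ$ has compact level sets (hence is lower
semicontinuous) and, for $\calA$ closed and $\calO$ open,
\[
 \limsup_{n\to\infty}\frac1n\log\PP(\mu^n\in\calA)\le-\inf_{\calA}\calJ,
 \qquad
 \liminf_{n\to\infty}\frac1n\log\PP(\mu^n\in\calO)\ge-\inf_{\calO}\calJ .
\]
We quote three general facts. The last two are needed only for the LDP.
\begin{enumerate}
\item[(F1)] The convergence $\dist(\mu_k,\mu)\to0$ is equivalent to weak
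convergence together with convergence of the integrals of $\varrho(s_0,\cdot)$.
It is also equivalent to $\int g\,d\mu_k\to\int g\,d\mu$ for all continuous $g$
with $g/(1+\varrho(s_0,\cdot))$ bounded \cite[Definition 6.8 and Theorem
6.9]{Villani}. Weak convergence can be tested on a fixed countable family of
bounded Lipschitz functions \cite[Section 5.1]{AGS}.
\item[(F2)] The distance between $\frac1n\sum_j\delta_{a^j}$ and
$\frac1n\sum_j\delta_{b^j}$ is the minimum of
$\frac1n\sum_j\varrho(a^j,b^{\sigma(j)})$ over permutations $\sigma$. This is
Birkhoff's theorem on doubly stochastic matrices.
\item[(F3)] (Sanov's theorem.) If $\int e^{\lambda\varrho(s_0,\cdot)}d\nu<\infty$
for all $\lambda>0$, then the empirical measure of $n$ i.i.d.\ samples from $\nu$
satisfies the LDP in $Y_T$ with good rate function $\calR(\cdot\|\nu)$. In
particular it tends to $\nu$ in probability. See \cite[Section 6.2]{DZ} for the
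weak case and \cite{WWW} for the Wasserstein case.
\end{enumerate}

\section{Particle Model}\label{sec:model}

We study \eqref{eq:model} on $[0,T]$. The positions $x^j\in D$, the initial states
$z^j\in\R^q$, the matrices $K^{jk}\in\R^{q\times q}$ and the factor $\varphi_n>0$
are deterministic and depend on $n$. As in \cite{AM}, random connections are
quenched. The matrix $L\in\R^{q\times q}$ is fixed, and the $W^j$ are independent
standard Brownian motions in $\R^q$. The three hypotheses below are in force
throughout, with either choice of $\varrho$.

\subsection{Connectivity and functional inputs}

\begin{hypothesis}[Connections]\label{hyp:K}
There is a continuous kernel $\calK\colon D\times D\to\R^{q\times q}$ for which
\[
 r_n:=\sup_{y^1,\dots,y^n\in[-1,1]^q}\ \frac1n\sum_{j=1}^n
 \Bigl|\frac1n\sum_{k=1}^n\bigl(\varphi_n^{-1}K^{jk}-\calK(x^j,x^k)\bigr)y^k\Bigr|
 \longrightarrow0 .
\]
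\end{hypothesis}

\begin{hypothesis}[Functional inputs]\label{hyp:f}
The firing rate $f\colon\R^q\to\R^q$ is bounded and Lipschitz. The functions
$I\colon[0,T]\times D\to\R^q$ and $G\colon[0,T]\times D\to\R^{q\times q}$ are
continuous.
\end{hypothesis}

The first item of \cite[Hypothesis 3.5]{AM} requires $R^n\to0$, where $R^n$ is
defined like $r_n$ with the squared Euclidean norm in place of $|\cdot|$. By the
Cauchy--Schwarz inequality $r_n\le\sqrt{R^n}$, so Hypothesis~\ref{hyp:K} follows.
We do not need the other four items of that hypothesis, nor the lower bound on
$|\det G|$ assumed in \cite{AM}. The drift in \eqref{eq:model} is Lipschitz, so the
system has a unique strong solution.

\subsection{Initial conditions}

\begin{hypothesis}[Initial data]\label{hyp:init}
The measures $\kappa_n=\frac1n\sum_j\delta_{(x^j,z^j)}$ satisfy
$\dist(\kappa_n,\kappa)\to0$, where $\kappa(dx,dz)=\ell(dx)\kappa_x(dz)$. Here
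$\ell$ is a probability measure on $D$, and
$\kappa_x=\mathcal N(m_0(x),V_0(x))$ is Gaussian with $m_0$ and $V_0$ continuous.
\end{hypothesis}

\begin{remark}\label{rem:topology}
In \cite{AM} the convergence $\kappa_n\to\kappa$ is by convention weak, whereas
the conclusions are stated in the Wasserstein space. The two topologies have to
agree. Indeed, replacing $z^1$ by a vector of norm $n^2$ preserves the weak limit
of $\kappa_n$, but makes the first moment of the empirical measure diverge. More
generally, since $\kappa_n$ is deterministic and $\pi_\#$ is $1$-Lipschitz, each of
Theorems~\ref{thm:LLN} and~\ref{thm:LDP} below implies
$\dist(\kappa_n,\kappa)\to0$. This is why we carry both metrics. Weakly convergent
data give the results in the weak topology, and the Wasserstein results are
obtained for all data for which they are true.
\end{remark}

\subsection{Main results}

The object of interest is the empirical measure
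\[
 \hat\mu^n_T=\frac1n\sum_{j=1}^n\delta_{(x^j,u^j)}\in Y_T .
\]
Let $H=C([0,T]\times D,\R^q)$. A measure $\mu\in Y_T$ generates the integrated
input $h_\mu\in H$,
\begin{equation}\label{eq:h}
 h_\mu(t,x)=\int_0^t\Bigl(I(s,x)+\int_{S_T}\calK(x,y)f(v_s)\,\mu(dy,dv)\Bigr)ds .
\end{equation}
For $h\in H$ define $\theta_h\colon S_T\to S_T$, and then $\Psi\colon Y_T\to Y_T$, by
\begin{equation}\label{eq:Psi}
 \theta_h(x,u)=\Bigl(x,\ u+\int_0^{\cdot}Lu_s\,ds-h(\cdot,x)\Bigr),
 \qquad \Psi(\mu)=(\theta_{h_\mu})_\#\mu .
\end{equation}
Finally, let $\nu_*$ be the law of $\bigl(X,\,Z+\int_0^\cdot G(s,X)\,dW_s\bigr)$,
where $(X,Z)\sim\kappa$ is independent of the Brownian motion $W$. In this notation
the McKean--Vlasov equation associated with \eqref{eq:model} reads
$\Psi(\mu)=\nu_*$. The next two statements are Theorem 3.9 and Lemma 3.10 of
\cite{AM}.

\begin{theorem}\label{thm:LLN}
There is exactly one $\mu_T\in Y_T$ with $\Psi(\mu_T)=\nu_*$, and
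$\dist(\hat\mu^n_T,\mu_T)\to0$ almost surely.
\end{theorem}

\begin{lemma}\label{lem:field}
Let $F(m,V)=\int f\,d\mathcal N(m,V)$. Under $\mu_T$ the position $x$ has law
$\ell$, and conditionally on $x$ the state $u_t$ has law
$\mathcal N(m(t,x),V(t,x))$. The pair $(m,V)$ is the unique solution in
$C^1([0,T],C(D,\R^q\times\R^{q\times q}))$ of
\begin{equation}\label{eq:field}
\begin{aligned}
 \partial_tm(t,x)&=-Lm(t,x)+\int_D\calK(x,y)F\bigl(m(t,y),V(t,y)\bigr)\ell(dy)+I(t,x),\\
 \partial_tV(t,x)&=-LV(t,x)-V(t,x)L^{\top}+G(t,x)G(t,x)^{\top},
\end{aligned}
\end{equation}
with initial value $(m_0,V_0)$. If $G$ is invertible, then so is $V(t,x)$ for
$t>0$, and the conditional law has a Gaussian density.
\end{lemma}

\subsection{Large deviations results}

The following is Theorem 3.13 of \cite{AM}. Remark~\ref{rem:rate} checks that the
rate function is the same.

\begin{theorem}\label{thm:LDP}
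The measures $\hat\mu^n_T$ satisfy the LDP in $Y_T$ with good rate function
\[
 \calJ_T(\mu)=
 \begin{cases}
 \calR\bigl(\Psi(\mu)\,\|\,\nu_*\bigr)&\text{if }\pi_\#\mu=\kappa,\\
 \infty&\text{otherwise.}
 \end{cases}
\]
\end{theorem}

\section{Proofs}\label{sec:proofs}

Section~\ref{ssec:reduction} is pathwise, and reduces the network to its inputs
\[
 \xi^j_t=z^j+\int_0^tG(s,x^j)\,dW^j_s,\qquad
 \nu^n=\frac1n\sum_{j=1}^n\delta_{(x^j,\xi^j)} .
\]
Section~\ref{ssec:limit} then proves Theorem~\ref{thm:LLN} and
Lemma~\ref{lem:field}, and Section~\ref{ssec:LDP} proves Theorem~\ref{thm:LDP}.

\subsection{Reduction to the Uncoupled System}\label{ssec:reduction}

The connections enter the proof only through the following lemma.

\begin{lemma}\label{lem:residual}
Almost surely, $\dist\bigl(\Psi(\hat\mu^n_T),\nu^n\bigr)\le T\|f\|_\infty r_n$.
\end{lemma}

\begin{proof}
By \eqref{eq:Psi}, $\Psi(\hat\mu^n_T)$ is the empirical measure of the points
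$(x^j,w^j)$, where $w^j_t=u^j_t+\int_0^tLu^j_s\,ds-h_{\hat\mu^n_T}(t,x^j)$. The
integral form of \eqref{eq:model} says that
\[
 w^j_t-\xi^j_t=\int_0^t\frac1n\sum_{k=1}^n
 \bigl(\varphi_n^{-1}K^{jk}-\calK(x^j,x^k)\bigr)f(u^k_s)\,ds .
\]
For each $s$, the norm of the integrand, averaged over $j$, is at most
$\|f\|_\infty r_n$ by the definition of $r_n$. Hence
$\frac1n\sum_j\|w^j-\xi^j\|_T\le T\|f\|_\infty r_n$, and we couple $(x^j,w^j)$ with
$(x^j,\xi^j)$.
\end{proof}

\begin{lemma}\label{lem:homeo}
The map $\Psi$ is a homeomorphism of $Y_T$ onto itself.
\end{lemma}

\begin{proof}
By variation of constants, $\theta_h$ has an inverse $\tau_h(x,w)=(x,u)$, with
\begin{equation}\label{eq:tau}
 u_t=g_t-\int_0^tLe^{-(t-s)L}g_s\,ds,\quad g=w+h(\cdot,x),
 \qquad\text{so that}\quad \|u\|_t\le e^{|L|T}\|g\|_t .
\end{equation}
Both $\theta_h$ and $\tau_h$ are continuous and grow at most linearly, so
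$(\theta_h)_\#\mu$ and $(\tau_h)_\#\mu$ are continuous in $\mu$, by (F1). Replacing
$h$ by $h'$ moves each image point by at most $e^{|L|T}\|h-h'\|_\infty$, so they are
jointly continuous in $(h,\mu)$. The map $\mu\mapsto h_\mu\in H$ is continuous too.
Indeed, each value $h_\mu(t,x)$ is the $\mu$-integral of a bounded continuous
function, and the family $\{h_\mu\}_{\mu\in Y_T}$ is equicontinuous on the compact
set $[0,T]\times D$, because $f$ is bounded and $I,\calK$ are bounded and uniformly
continuous. Thus $\Psi$ is continuous.

Now fix $\nu\in Y_T$, and set $\Gamma_\nu(h)=h_{(\tau_h)_\#\nu}$. The equation
$\Psi(\mu)=\nu$ means $\mu=(\tau_{h_\mu})_\#\nu$. It therefore holds if and only if
$\mu=(\tau_h)_\#\nu$ for a fixed point $h$ of $\Gamma_\nu\colon H\to H$. Let
$c=\|\calK\|_\infty\operatorname{Lip}(f)e^{|L|T}$. Since $u$ is linear in $g$,
\eqref{eq:h} and \eqref{eq:tau} give
\[
 \bigl|\Gamma_\nu(h)(t,x)-\Gamma_\nu(h')(t,x)\bigr|
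 \le c\int_0^t\sup_{y\in D}\|h(\cdot,y)-h'(\cdot,y)\|_s\,ds .
\]
So $\Gamma_\nu$ contracts the equivalent norm
$\|h\|_*=\sup_{t,x}e^{-2ct}|h(t,x)|$ by a factor $\frac12$. It has a unique fixed
point $h^\nu$, and $\Psi$ is a bijection with
$\Psi^{-1}(\nu)=(\tau_{h^\nu})_\#\nu$. The contraction property of $\Gamma_{\nu'}$
also yields
\[
 \|h^{\nu'}-h^\nu\|_*\le2\,\|\Gamma_{\nu'}(h^\nu)-\Gamma_\nu(h^\nu)\|_* ,
\]
which tends to zero as $\nu'\to\nu$, by the first paragraph. Hence $\Psi^{-1}$ is
continuous.
\end{proof}

\subsection{Convergence and Limiting Equations}\label{ssec:limit}

We need one estimate on the noise. If $A\colon[0,T]\to\R^{q\times q}$ is continuous
and deterministic, and $N=\int_0^\cdot A_s\,dW_s$, then
\begin{equation}\label{eq:doob}
 \E\,e^{\lambda\|N\|_T}\le8q\,e^{\lambda^2T\|A\|_\infty^2/2},\qquad\lambda>0 .
\end{equation}
To see this, bound $e^{\lambda\|N\|_T}$ by the sum of the $2q$ variables
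$\sup_te^{\pm\lambda N_{\alpha,t}}$, $1\le\alpha\le q$. Doob's $L^2$ inequality for
the submartingale $e^{\pm\lambda N_\alpha/2}$ bounds the mean of each by
$4\,\E e^{\pm\lambda N_{\alpha,T}}$, and $N_{\alpha,T}$ is a centred Gaussian of
variance at most $T\|A\|_\infty^2$. The choice $\lambda=1/\|A\|_\infty$ shows in
particular that $\E\|N\|_T^4\le C\|A\|^4_\infty$. Here and below $C$ denotes a
constant depending only on $q$, $T$ and $G$. We write
$\omega(x,y)=\sup_t|G(t,x)-G(t,y)|$, which is bounded and tends to zero uniformly
as $\|x-y\|\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:LLN}]
By Lemma~\ref{lem:homeo}, $\mu_T=\Psi^{-1}(\nu_*)$ is the only solution. By
Lemma~\ref{lem:residual} and the continuity of $\Psi^{-1}$, it suffices to show that
$\nu^n\to\nu_*$ almost surely.

Let $g\colon S_T\to\R$ be $1$-Lipschitz for $\varrho$, and put
$\bar g(x,z)=\E\,g\bigl(x,z+\int_0^\cdot G(s,x)\,dW_s\bigr)$. The moment bound gives
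\[
 |\bar g(x,z)-g(x,z)|\le C,\qquad
 |\bar g(x,z)-\bar g(y,z')|\le\varrho\bigl((x,z),(y,z')\bigr)+C\omega(x,y).
\]
So (F1) applies to $\bar g\circ\pi$, and
\[
 \E\int g\,d\nu^n=\int\bar g\,d\kappa_n\longrightarrow\int\bar g\,d\kappa
 =\int g\,d\nu_* .
\]
The variables $g(x^j,\xi^j)$ are independent, and they differ from the constants
$g(x^j,z^j)$ by at most $\|\xi^j-z^j\|_T$. Their centred fourth moments are thus at
most $C$, whence $\E\,|\int g\,d\nu^n-\E\int g\,d\nu^n|^4\le Cn^{-2}$. This is
summable, so $\int g\,d\nu^n\to\int g\,d\nu_*$ almost surely. Applying this to
$\varrho(s_0,\cdot)$ and, after rescaling, to the countable family in (F1)
completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:field}]
Let $h=h_{\mu_T}$. By \eqref{eq:h}, $\partial_th$ is continuous on $[0,T]\times D$.
Since $\mu_T=(\tau_h)_\#\nu_*$, the position has law $\ell$, and conditionally on
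$x$ the path is
\[
 u_t=e^{-tL}Z+\int_0^te^{-(t-s)L}\bigl(\partial_sh(s,x)\,ds+G(s,x)\,dW_s\bigr),
\]
with $Z\sim\kappa_x$ independent of $W$. Hence $u_t$ is Gaussian, with mean and
covariance
\begin{align*}
 m(t,x)&=e^{-tL}m_0(x)+\int_0^te^{-(t-s)L}\partial_sh(s,x)\,ds,\\
 V(t,x)&=e^{-tL}V_0(x)e^{-tL^\top}
 +\int_0^te^{-(t-s)L}G(s,x)G(s,x)^\top e^{-(t-s)L^\top}ds .
\end{align*}
These formulas give the stated regularity, and the positive definiteness of $V$ for
$t>0$ when $G$ is invertible. Inserting the Gaussian law into \eqref{eq:h} gives
\[
 \partial_th(t,x)=I(t,x)+\int_D\calK(x,y)F\bigl(m(t,y),V(t,y)\bigr)\ell(dy),
\]
and \eqref{eq:field} follows by differentiation. As for uniqueness, $V$ is
determined by its linear equation. Given $V$, the equation for $m$ is a Lipschitz
ODE in $C(D,\R^q)$, because $|F(m,V)-F(m',V)|\le\operatorname{Lip}(f)|m-m'|$.
\end{proof}

\subsection{Large Deviations}\label{ssec:LDP}

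Write $\zeta^n=\Psi(\hat\mu^n_T)$. We compare $\zeta^n$ with the empirical measure
of an i.i.d.\ sample. Draw $n$ independent points from $\kappa$, independently of
the Brownian motions. Relabel them as $(X^j,Z^j)_{j\le n}$, using the
lexicographically first permutation that minimises
\[
 \Delta_n=\frac1n\sum_{j=1}^n\varrho\bigl((x^j,z^j),(X^j,Z^j)\bigr),
\]
and let $\eta^n$ be the empirical measure of the points
$\bigl(X^j,\,Z^j+\int_0^\cdot G(s,X^j)\,dW^j_s\bigr)$.

The permutation depends on the sample alone. Conditionally on the sample, the
Brownian motions attached to its points, taken in their original order, are
therefore still independent standard Brownian motions. It follows that $\eta^n$ is
the empirical measure of $n$ i.i.d.\ variables with law $\nu_*$. This law has all
exponential moments, by \eqref{eq:doob} and because $m_0$ and $V_0$ are bounded, so
(F3) applies to $\eta^n$. By (F2),
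\begin{equation}\label{eq:Delta}
 \Delta_n=\dist(\kappa_n,\pi_\#\eta^n).
\end{equation}
In particular $\Delta_n\to0$ in probability. Being a function of the sample,
$\Delta_n$ is independent of $\zeta^n$.

\begin{lemma}\label{lem:match}
For all $\eps,b>0$ there is $\delta\in(0,\eps]$ such that, for all large $n$,
\[
 \PP\bigl(\Delta_n\le\delta,\ \dist(\zeta^n,\eta^n)>3\eps\bigr)\le e^{-nb}.
\]
\end{lemma}

\begin{proof}
Set $N^j=\int_0^\cdot\bigl(G(s,x^j)-G(s,X^j)\bigr)dW^j_s$. By
Lemma~\ref{lem:residual}, and by coupling the $j$th atoms of $\nu^n$ and $\eta^n$,
\[
 \dist(\zeta^n,\eta^n)\le T\|f\|_\infty r_n+\Delta_n+\frac1n\sum_{j=1}^n\|N^j\|_T .
\]
The first term is at most $\eps$ for large $n$. Let $\lambda=(b+2+\log(8q))/\eps$.
The properties of $\omega$ provide $M>0$ such that
$\lambda^2T\omega(x,y)^2/2\le1+M\min\{1,\|x-y\|\}$ for all $x,y\in D$. Given the
sample, the $N^j$ are independent, so Markov's inequality and \eqref{eq:doob} yield
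\[
 \PP\Bigl(\frac1n\sum_{j=1}^n\|N^j\|_T>\eps\ \Big|\ \text{sample}\Bigr)
 \le e^{n(-\lambda\eps+\log(8q)+1+M\Delta_n)}=e^{-n(b+1-M\Delta_n)} .
\]
It remains to take $\delta=\min\{\eps,1/M\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LDP}]
Let $\calI(\nu)=\calR(\nu\|\nu_*)$ if $\pi_\#\nu=\kappa$, and $\calI(\nu)=\infty$
otherwise. The constraint is closed, so $\calI$ has compact level sets by (F3).
Since $h_\mu(0,\cdot)=0$, we have $\pi_\#\Psi(\mu)=\pi_\#\mu$, and thus
$\calJ_T=\calI\circ\Psi$. As $\Psi$ is a homeomorphism, it suffices to prove the two
bounds for $\zeta^n$ with rate function $\calI$.

\emph{Lower bound.} Let $\calO$ be open and let $\nu\in\calO$ satisfy
$\calI(\nu)<\infty$. Choose $\eps$ so that $\calO$ contains the ball of radius
$4\eps$ about $\nu$, choose $b>\calI(\nu)$, and take $\delta$ from
Lemma~\ref{lem:match}. Since $\pi_\#\nu=\kappa$, \eqref{eq:Delta} gives
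$\Delta_n\le\dist(\kappa_n,\kappa)+\dist(\eta^n,\nu)$. Hence, for large $n$,
\[
 \PP(\zeta^n\in\calO)\ge\PP\bigl(\dist(\eta^n,\nu)<\delta/2\bigr)-e^{-nb}.
\]
By (F3) the first term on the right is at least $e^{-n(\calI(\nu)+o(1))}$, so it
dominates the second. Thus
$\liminf_n\frac1n\log\PP(\zeta^n\in\calO)\ge-\calI(\nu)$.

\emph{Upper bound.} Let $\calA$ be closed. We may assume that
$\inf_{\calA}\calI>0$, and we fix $0<b<\inf_{\calA}\calI$. As $\eps\downarrow0$, the
closed sets
\[
 \calA_\eps=\bigl\{\nu:\ \dist(\nu,\calA)\le3\eps,\ \dist(\pi_\#\nu,\kappa)\le2\eps\bigr\}
\]
decrease to $\calA\cap\{\nu:\pi_\#\nu=\kappa\}$, which is disjoint from the compact
set $\{\calR(\cdot\|\nu_*)\le b\}$. So there is $\eps>0$ for which
$\calR(\cdot\|\nu_*)>b$ on $\calA_\eps$. Take $\delta$ from Lemma~\ref{lem:match}.
For large $n$ we have $\PP(\Delta_n\le\delta)\ge\frac12$ and
$\dist(\kappa_n,\kappa)\le\eps$. By independence and \eqref{eq:Delta},
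\[
 \tfrac12\,\PP(\zeta^n\in\calA)\le\PP(\zeta^n\in\calA,\ \Delta_n\le\delta)
 \le\PP(\eta^n\in\calA_\eps)+e^{-nb}.
\]
Now (F3) gives $\limsup_n\frac1n\log\PP(\zeta^n\in\calA)\le-b$, and we let
$b\uparrow\inf_{\calA}\calI$.
\end{proof}

\begin{remark}\label{rem:rate}
The rate function in \cite{AM} is $\inf\{\calI_T(\gamma):\Phi_T(\gamma)=\mu\}$,
where $\gamma$ ranges over laws of triples $(x,z,w)$. The relation
$\Phi_T(\gamma)=\mu$ means that $\mu$ is the law of $\tau_{h_\mu}(x,z+w)$ under
$\gamma$. Equivalently $\Psi(\mu)=\Sigma_\#\gamma$, with $\Sigma(x,z,w)=(x,z+w)$. By
the chain rule for relative entropy, $\calI_T(\gamma)$ equals
$\calR(\gamma\|\gamma_*)$ if $(x,z)$ has law $\kappa$, and is infinite otherwise.
Here $\gamma_*$ is the law of $(X,Z,\int_0^\cdot G(s,X)\,dW_s)$. So only laws
carried by $\{w_0=0\}$ contribute to the infimum. The map $\Sigma$ is a
bi-Lipschitz bijection from this set onto $S_T$, and it sends $\gamma_*$ to $\nu_*$.
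Such a map preserves relative entropy, so the infimum equals $\calJ_T(\mu)$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Up to a deterministic error of order $r_n$, a fixed homeomorphism takes the
empirical measure of the disordered network to that of its independent inputs. The
mean-field limit and the LDP both follow from this. The error bound holds for every
initial state and every noise path, which explains why initial conditions may depend
on the graph, and why the quenched disorder leaves no trace in the rate function.

The brevity of the argument rests on two features of \eqref{eq:model}. The noise is
additive, so the inputs can be read off continuously from the trajectories. The
synaptic signal is a bounded function of the presynaptic state alone, so the vectors
$f(u^k_s)$ can be inserted directly into the definition of $r_n$. General pair
interactions, as in \cite{OR}, and multiplicative noise, as in \cite{AM2}, would
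require further work.

\end{document}
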